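# A Feller test for spatial nonlinear branching with stable jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of
$$\partial_tu=\Delta u+\gamma_0(u)+\gamma_2(u)^{1/\alpha}\dot L$$
on the $d$-dimensional torus, where $\dot L$ is a spectrally positive $\alpha$-stable white noise. The equation describes a migrating population whose growth and branching rates depend on the local density. We show that its behavior at infinity is governed by the function
$$\gamma_*(u)=u\,\big(\gamma_2(u)/u^\alpha\big)^{2/(2+d-d\alpha)}.$$
Under monotonicity conditions on the rates, the following holds. If $\gamma_0/\gamma_*$ is eventually small, there is no explosion, and the process comes down from infinity if and only if $\int^\infty du/\gamma_*(u)<\infty$. If $\gamma_0/\gamma_*$ is eventually large, the process stays infinite, and it can explode if and only if $\int^\infty du/\gamma_0(u)<\infty$. For power rates this gives the exact critical exponent in every dimension. The main tool is a Lyapunov functional that involves all spatial scales.

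*MSC:* 60H15, 60J68, 60J80. *Keywords:* nonlinear branching, stable noise, explosion, coming down from infinity, Foster–Lyapunov criterion.

## 1. Introduction

### 1.1. Nonlinear branching processes

Let $1<\alpha<2$, and let $L$ be the centered Lévy process with Lévy measure
$$\pi(dz)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}z^{-1-\alpha}1_{\{z>0\}}dz .$$
The stable case of the nonlinear branching model of Li, Yang and Zhou (2019) is
$$dX_t=\gamma_0(X_t)\,dt+\gamma_2(X_{t-})^{1/\alpha}dL_t. \tag{1.1}$$
They found that strong branching fluctuations can defeat superlinear growth. Take $\gamma_i(u)=b_iu^{r_i}$ with $b_i>0$ and $r_0>1$. Explosion is possible when $r_0>1+r_2-\alpha$. When $r_0<1+r_2-\alpha$, the process does not explode and comes down from infinity. On the dividing line the threshold is $b_0=\Gamma(\alpha)b_2$.

Ma, Yang and Zhou (2021) studied critical cases. For $\gamma_0=0$, the test for coming down from infinity is $\int^\infty u^{\alpha-1}\gamma_2(u)^{-1}du<\infty$; see Döring and Kyprianou (2020), and also Li (2019) and Foucart, Li and Zhou (2021). In all these results the relevant function is $u\cdot\gamma_2(u)/u^\alpha$.

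### 1.2. Nonlinear branching with migration

When individuals move and respond to the local density, (1.1) becomes
$$\partial_tu=\Delta u+\gamma_0(u)+\gamma_2(u)^{1/\alpha}\dot L,\qquad x\in\mathbb T:=\mathbb R^d/\mathbb Z^d. \tag{1.2}$$
We assume throughout that $1<\alpha<\min\{2,1+2/d\}$, the range in which the stable superprocess has a density. Mytnik (2002) constructed solutions on $\mathbb R^d$ for $\gamma_0=0$ and $\gamma_2(u)=u^r$, $0<r<1+2/d$. Well-posedness has since been studied by Yang and Zhou (2017), Chong (2017), Berger, Chong and Lacoin (2023) and others. Li, Xiong and Yang (2026) treat density-dependent branching with Gaussian noise.

Explosion has been studied mainly for Gaussian noise. See Mueller (1991, 2000), Mueller and Sowers (1993) and Salins (2025) for explosion caused by the noise. See Fernández Bonder and Groisman (2009), Dalang, Khoshnevisan and Zhang (2019) and Foondun and Nualart (2021) for explosion caused by the drift. Salins and coauthors have also studied the competition between a drift $u^\beta$ and a noise coefficient $u^\gamma$. As we recall it, the line $\beta=4\gamma-3$ appears in explosion results of Salins and Zhang. This line is the formal value of our threshold at $\alpha=2$, $d=1$. We know of no corresponding result for jump noise. Every jump creates a point mass, so the usual localization by the supremum norm is unavailable.

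We show that the function governing (1.2) is
$$\gamma_*(u)=u\Big(\frac{\gamma_2(u)}{u^\alpha}\Big)^{\kappa},\qquad \kappa:=\frac{2}{2+d-d\alpha}>1 .$$
Setting $d=0$ gives back the function for (1.1). Since $\kappa>1$, there is an open set of exponents for which (1.1) explodes while (1.2) comes down from infinity.

The exponent has a simple explanation. A block of side $\ell$ and density $h$ has mass $h\ell^d$ and keeps its identity for a time $\ell^2$. In that time the noise changes its mass by about $(\gamma_2(h)\ell^{d+2})^{1/\alpha}$. The change is comparable to the mass when $\ell^{-2}=\gamma_*(h)/h$. This is the rate at which the noise breaks up a population of density $h$.

The total mass does not detect this effect. We therefore sum concave functionals of local averages over all scales. The heavy tail of $\pi$ makes this sum dissipate even on thin spikes that no local average sees. In the opposite regime we follow the population through consecutive levels, an idea used by Mueller and Sowers (1993) and by Li, Yang and Zhou (2019). At each level we test against a positive function, as in Kaplan (1963).

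Section 2 states the results. Section 3 gives basic estimates and constructs the solution. Section 4 proves the Lyapunov inequality, and Section 5 completes the proofs.

## 2. Explosion and coming down from infinity

The functions $\gamma_0,\gamma_2:[0,\infty)\to[0,\infty)$ are Borel and locally bounded. Let $N(ds,dy,dz)$ be an $(\mathscr F_t)$-Poisson random measure with intensity $ds\,dy\,\pi(dz)$, and let $\tilde N$ be its compensated version. For a finite measure $\mu$ on $\mathbb T$ write $|\mu|=\mu(\mathbb T)$. For a measure-valued process $X$ put
$$\tau_b^-=\inf\{t:|X_t|<b\},\qquad \tau_n^+=\inf\{t:|X_t|>n\},\qquad\tau_\infty^+=\lim_{n\to\infty}\tau_n^+ .$$

An adapted process $X$ is a *solution* started from $\mu$ if the following hold up to and including each $\tau_n^+$.

- It is a weakly càdlàg process of finite measures, and $X_t(dy)=u_t(y)dy$ for almost every $t$, with $u\ge0$ predictable.
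- The functions $\gamma_0(u)$ and $\gamma_2(u)$ are a.s. integrable over bounded time intervals.
- For every smooth $\varphi$,
$$\begin{aligned}\langle X_t,\varphi\rangle={}&\langle\mu,\varphi\rangle+\int_0^t\big(\langle X_s,\Delta\varphi\rangle+\langle\gamma_0(u_s),\varphi\rangle\big)ds\\&+\int_0^t\!\!\int_{\mathbb T}\!\int_0^\infty z\gamma_2(u_s(y))^{1/\alpha}\varphi(y)\tilde N(ds,dy,dz).\end{aligned}\tag{2.1}$$

We set $|X_t|=\infty$ for $t\ge\tau^+_\infty$. The jumps of $X$ have the form $z\delta_y$, with compensator $\gamma_2(u_s(y))\,ds\,dy\,\pi(dz)$.

Our results hold for every solution, and suprema over $\mu$ also run over the solutions started from $\mu$. Theorem 3.3 gives existence and pathwise uniqueness under a local Lipschitz condition.

We say that $X$ *comes down from infinity* if
$$\lim_{b\to\infty}\sup_\mu\mathbb E_\mu\tau_b^-=0,$$
and that it *stays infinite* if
$$\lim_{M\to\infty}\sup_{|\mu|\ge M}\mathbb P_\mu\{\tau_b^-\le t\}=0\quad\text{for all }b,t>0 .$$

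Fix $q\in(\alpha,1+2/d)$ and put $q_*=1+\kappa(q-\alpha)$. Then $q-q_*=(\kappa-1)(1+2/d-q)>0$. A *gauge* is a positive function $g$ on a half-line $[u_0,\infty)$ such that $g(u)/u^\alpha$ is nondecreasing and unbounded and $g(u)/u^q$ is nonincreasing. We write
$$g_*(u)=u\big(g(u)/u^\alpha\big)^\kappa .$$
Then $g_*(u)/u$ is nondecreasing. The functions $g_*(u)/u^{q_*}$ and $g_*/g=(g/u^q)^{\kappa-1}u^{q_*-q}$ are nonincreasing.

### 2.1. The test

**Theorem 2.1.** *There are constants $0<c_1\le c_2<\infty$, depending only on $d,\alpha,q$, with the following property. Suppose that $\gamma_2$ is positive on $(0,\infty)$ and is a gauge for large $u$.*

*(i) Suppose that $\gamma_0\le c_1\gamma_*$ for large $u$. Then $\tau_\infty^+=\infty$ a.s. The process comes down from infinity if $\int^\infty du/\gamma_*(u)<\infty$, and stays infinite otherwise.*

*(ii) Suppose that, for large $u$, $\gamma_0\ge c_2\gamma_*$, $\gamma_0(u)/u$ is nondecreasing and $\gamma_0(u)/u^{q_*}$ is nonincreasing. Then the process stays infinite. If $\int^\infty du/\gamma_0(u)<\infty$, then $\mathbb P_\mu\{\tau_\infty^+\le t\}>0$ for all $\mu\ne0$ and $t>0$. Otherwise $\tau_\infty^+=\infty$ a.s.*

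### 2.2. One-sided conditions

Theorem 2.1 follows from the next three results, which need no monotonicity of $\gamma_0$ or $\gamma_2$. In each of them $g$ is a gauge.

**Theorem 2.2.** *Suppose that $\gamma_2\ge g$ and $\gamma_0\le c_1g_*$ for large $u$. Then $\tau_\infty^+=\infty$ a.s. If also $\int^\infty du/g_*(u)<\infty$, then $X$ comes down from infinity.*

**Theorem 2.3.** *Suppose that $\gamma_2\le g$ for large $u$.*

*(i) If $\int^\infty du/g_*(u)=\infty$, then $X$ stays infinite.*

*(ii) If $\int^\infty du/g_*(u)<\infty$ and $\gamma_0\ge c_2g_*$ for large $u$, then for all $b,t>0$,*
$$\lim_{M\to\infty}\inf_{|\mu|\ge M}\mathbb P_\mu\{\tau_\infty^+\le t,\ \tau_b^-=\infty\}=1 .$$
*If moreover $\gamma_2>0$ on $(0,\infty)$, then $\mathbb P_\mu\{\tau_\infty^+\le t\}>0$ for all $\mu\neq0$ and $t>0$.*

**Proposition 2.4.** *If $\gamma_0\le g_*$ for large $u$ and $\int^\infty du/g_*(u)=\infty$, then $\tau_\infty^+=\infty$ a.s.*

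### 2.3. Processes with power rate functions

**Corollary 2.5.** *Let $\gamma_i(u)=b_iu^{r_i}$, where $b_0,b_2>0$, $1<r_0<1+2/d$ and $\alpha\le r_2<1+2/d$. Then (2.1) has a pathwise unique solution. Put*
$$r_*=1+\frac{2(r_2-\alpha)}{2+d-d\alpha}.$$

*(i) If $r_0<r_*$, the solution does not explode and comes down from infinity.*

*(ii) If $r_0>r_*$, it stays infinite and explodes with positive probability from every $\mu\neq0$.*

*(iii) If $r_0=r_*$, the conclusion of (i) holds for small $b_0/b_2^\kappa$ and that of (ii) holds for large $b_0/b_2^\kappa$. There is $c_*=c_*(d,\alpha,r_2)\in(0,\infty)$ such that explosion is impossible when $b_0<c_*b_2^\kappa$, and has positive probability for some $\mu$ when $b_0>c_*b_2^\kappa$.*

**Example 2.6.** Take $d=1$, $\alpha=3/2$, $r_0=2$ and $r_2=12/5$. The threshold for (1.1) is $1.9$, whereas $r_*=2.2$. So the well-mixed population can explode, while the migrating one comes down from infinity.

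Next take $\gamma_0=0$ and $\gamma_2(u)=u^\alpha(\log(e+u))^a$ with $a>0$. The solution of (1.2) comes down from infinity if and only if $a>1-d(\alpha-1)/2$. For (1.1) the condition is $a>1$.

**Remark 2.7.** We do not compute $c_*$. Theorem 2.1 does not cover rates for which $\gamma_0/\gamma_*$ stays between $c_1$ and $c_2$ or oscillates across them. Extinction is not treated here.

## 3. Existence and uniqueness of solution

The letters $c,C$ denote positive constants depending only on $d,\alpha,q$. A solution shifted by a stopping time before $\tau_\infty^+$ is again a solution, and all our estimates then hold conditionally on the past.

Let $p_t$ be the heat kernel of $\Delta$ on $\mathbb T$, and let $\|\cdot\|_t$ be the norm of $L^q([0,t]\times\mathbb T)$. Since $q<1+2/d$, the norm $\|p\|_t$ is finite, and
$$\|p\|_t\le Ct^{\theta}\quad(t\le1),\qquad\theta:=\frac{2+d-dq}{2q}>0. \tag{3.1}$$
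The next inequality is of a type due to Giné and Marcus (1983).

**Lemma 3.1.** *Let $K(s,y)$ be predictable with values in $\mathbb R$ or in an $L^q$ space, and put $Q=\int_0^\infty\!\int\|K\|^\alpha dy\,ds$. Then*
$$\mathbb E\sup_t\Big\|\int_0^t\!\!\iint zK(s,y)\tilde N(ds,dy,dz)\Big\|\le C\,\mathbb EQ^{1/\alpha}.$$
*The same holds if $z$ is restricted to a Borel set.*

*Proof.* The space has martingale type $\bar q=q\wedge2>\alpha$. Hence $\mathbb E\sup_t\|\int_0^t\xi\,d\tilde N\|^{\bar q}\le C\,\mathbb E\int\|\xi\|^{\bar q}ds\,dy\,\pi(dz)$ for predictable $\xi$; see Pisier (1975) and Brzeźniak and Hausenblas (2009).

Split the integral according to whether $z\|K\|\le\lambda$. The supremum of the small part has $\bar q$-th moment at most $C\lambda^{\bar q-\alpha}\mathbb EQ$. The supremum of the large part has mean at most $C\lambda^{1-\alpha}\mathbb EQ$. Apply these bounds after stopping when $\int_0^t\!\int\|K\|^\alpha$ reaches $\lambda^\alpha$. The probability that the supremum exceeds $\lambda$ is then at most
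$$C\lambda^{-\alpha}\mathbb E[Q\wedge\lambda^\alpha]+\mathbb P\{Q>\lambda^\alpha\}.$$
Integrate over $\lambda>0$. ∎

Testing (2.1) with Fourier modes gives the mild form
$$u_t=p_t*\mu+\int_0^tp_{t-s}*\gamma_0(u_s)\,ds+\int_0^t\!\!\iint z\,p_{t-s}(\cdot-y)\gamma_2(u_s(y))^{1/\alpha}\tilde N(ds,dy,dz). \tag{3.2}$$
It holds almost everywhere before $\tau_\infty^+$. After stopping, we regard the last term as an integral with values in space-time $L^q$, with $p_t=0$ for $t\le0$.

**Lemma 3.2.** *Let $|\mu|\le n$ and let $\sigma\le t\wedge\tau_n^+$ be a stopping time. If (2.1) holds up to $\sigma$, then*
$$\mathbb E\int_0^\sigma\!\!\int\gamma_2(u)\le Cn^\alpha,\qquad\mathbb E\int_0^\sigma\!\!\int\gamma_0(u)\le Cn,\qquad\mathbb E\|u\|_\sigma\le Cn\|p\|_t .$$

*Proof.* Up to time $\sigma$ there is at most one jump of size greater than $n$. So $\pi(n,\infty)\,\mathbb E\int_0^\sigma\!\int\gamma_2(u)\le1$, which is the first bound. By (2.1) with $\varphi=1$, the integral $\int_0^\sigma\!\int\gamma_0(u)$ is at most $n$ plus the supremum of the modulus of the martingale term. Lemma 3.1 gives the second bound. The third follows from (3.2), Minkowski's inequality and Lemma 3.1. ∎

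**Theorem 3.3.** *Put $\beta=\gamma_2^{1/\alpha}$. Suppose that $\beta(0)=0$ and that, for some $K<\infty$ and all $u,v\ge 0$,*
$$|\gamma_0(u)-\gamma_0(v)|\le K(1+u+v)^{q-1}|u-v|,\qquad|\beta(u)-\beta(v)|\le K(1+u+v)^{q/\alpha-1}|u-v| .$$

*(i) For each $\mu$ there is a pathwise unique solution.*

*(ii) Let $\beta$ be nondecreasing. Let $X'$ be the solution with initial value $\mu'\ge\mu$ and with a drift $\gamma_0'\ge\gamma_0$ satisfying the same condition. Then $X\le X'$ until either process explodes.*

*Proof.* Extend the coefficients to $u<0$ by their values at $0$. We truncate the norm as in de Bouard and Debussche (1999). Let $\chi$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$ and be linear in between. Put $\hat v_t=\chi(\|v\|_t)v_t$. Then $\|\hat v\|_t\le2R$ and $\|\hat v-\hat v'\|_t\le3\|v-v'\|_t$.

Let $\Phi(v)$ be the right side of (3.2) with $\hat v$ in place of $u$. Minkowski's inequality, Lemma 3.1 and Hölder's inequality give, for $t\le1$,
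$$\mathbb E\|\Phi(v)-\Phi(v')\|_t\le C_{K,R}\|p\|_t\,\mathbb E\|v-v'\|_t .$$
So $\Phi$ is a contraction on predictable fields over a short interval. Repeating on successive intervals of the same length gives a unique fixed point. It solves (3.2) until the time $\zeta_R$ at which its norm reaches $R$. By the same estimate, any two solutions of (3.2) in $L^q$ agree until that time.

We next compare $u$ and $u'$ before their cutoffs act. Delete from $N$ the points with $z\le\eta$. The contraction constant is unchanged. The deleted part of the noise term at the fixed point tends to zero in $L^1(\Omega;L^q)$ as $\eta\to0$, by dominated convergence in the two bounds used for Lemma 3.1. Hence the fixed points converge, and it suffices to treat finitely many jumps.

In that case $w=u'-u$ solves $\partial_tw=\Delta w+Vw+\Xi$, where $V\in L^{q/(q-1)}$. The measure $\Xi$ consists of $\mu'-\mu$ at time $0$, the density $(\gamma_0'-\gamma_0)(u')$, and atoms $z(\beta(u')-\beta(u))$ at the points of $N$. Before the first negative atom, Kato's inequality gives
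$$w_t^-\le\int_0^tp_{t-s}*(|V_s|w_s^-)\,ds .$$
Thus $\|w^-\|_t\le\|p\|_t\|V\|_{L^{q/(q-1)}}\|w^-\|_t$. Iterating over short intervals shows that $w\ge0$ almost everywhere up to that atom. The atom would then be a point of $N$ in a predictable set of zero intensity, so it a.s. does not exist. This proves the comparison. Comparing with the zero solution for the zero drift, which uses only $\beta\ge0=\beta(0)$, gives $u\ge0$.

By stochastic Fubini, the right side of (2.1) now defines a càdlàg measure-valued version of $u$ up to $\zeta_R$. Lemma 3.2 gives $\mathbb P\{\zeta_R\le t\wedge\tau_n^+\}\le Cn\|p\|_t/R$. Letting $R\to\infty$ yields a solution up to each $\tau_n^+$. The same lemma shows that every solution lies in $L^q$ up to $t\wedge\tau_n^+$, which proves uniqueness. ∎

## 4. A multiscale Foster–Lyapunov inequality

### 4.1. Scales and local averages

Fix a gauge $g$ and a number $\Lambda>0$. Put $h_k=2^k$, and define $\ell_k$ and $m_k$ by
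$$g(h_k)=\Lambda h_k^\alpha\ell_k^{-2/\kappa},\qquad m_k=h_k\ell_k^d .$$
Then
$$g(h_k)\ell_k^{d+2}=\Lambda m_k^\alpha,\qquad g_*(h_k)=\Lambda^\kappa h_k\ell_k^{-2}. \tag{4.1}$$
With $\nu=1-d(q_*-1)/2>0$, the gauge conditions give $\ell_k\to0$ and
$$1\le\ell_k/\ell_{k+1}\le2^{(q_*-1)/2},\qquad2^\nu\le m_{k+1}/m_k\le2 . \tag{4.2}$$
Moreover, $\sum_k\ell_k^2<\infty$ if and only if $\int^\infty du/g_*(u)<\infty$.

We use only indices $k\ge k_0$, where $k_0$ is so large that $\ell_k\le1$ and the hypotheses in force hold on $[h_k/4,\infty)$. What counts as a large index may depend on $\gamma_0,\gamma_2,g$ and $\Lambda$.

Let $\phi$ be the probability density on $\mathbb R^d$ proportional to $\exp(-\sqrt{1+|x|^2})$, and set
$$\phi_k(x)=\ell_k^{-d}\sum_{n\in\mathbb Z^d}\phi\big((x+n)/\ell_k\big).$$
Writing $|x|$ for the distance to $0$ in $\mathbb T$, we have
$$|\nabla\phi_k|\le\ell_k^{-1}\phi_k,\qquad|\Delta\phi_k|\le C\ell_k^{-2}\phi_k,\qquad ce^{-|x|/\ell_k}\le\ell_k^d\phi_k(x)\le Ce^{-3|x|/(4\ell_k)} . \tag{4.3}$$
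Also $\ell_k^d\phi_k$ is nonincreasing in $k$. For a finite measure $\mu$ put $Z_k=\phi_k*\mu/h_k$. It follows that
$$Z_k(x)\le e^{|x-y|/\ell_k}Z_k(y),\qquad Z_k\le\frac{C|\mu|}{m_k},\qquad Z_k\ge\frac{m_n}{m_k}Z_n\quad(k\le n). \tag{4.4}$$

### 4.2. The functional

Choose a smooth concave function $f$ with $f(z)=z$ on $[0,1]$ and $f'(z)=z^{-1/2}$ on $[2,\infty)$. Put
$$a(z)=\int_0^\infty\big(f(z)+sf'(z)-f(z+s)\big)\pi(ds).$$
The integrand is nonnegative and at most $C(s\wedge s^2)$. It is at least $sf'(z)/4$ when $s\ge C(1+z)$. Hence $c(1+z)^{1/2-\alpha}\le a(z)\le C$.

Define
$$F_k(\mu)=h_k\int_{\mathbb T}f(Z_k)\,dx,\qquad D_k=\phi_k*f'(Z_k),\qquad A_k=h_k^{1-\alpha}\,\phi_k^\alpha*a(Z_k).$$
We write $\asymp$ for two-sided bounds with constants $c,C$. By (4.3), (4.4) and $f(z)\asymp zf'(z)$,
$$D_k\asymp(1+Z_k)^{-1/2},\qquad F_k(\mu)\asymp\langle\mu,D_k\rangle,\qquad cm_k^{1-\alpha}(1+Z_k)^{1/2-\alpha}\le A_k\le Cm_k^{1-\alpha}. \tag{4.5}$$
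Our Lyapunov functionals are
$$W_j=\frac1{w_jh_j}\sum_{k\ge j}w_kF_k,\qquad w_k:=m_k^{-1/4}.$$
They are weakly continuous. With $\delta_j=\min\phi_j/h_j>0$,
$$f(\delta_j|\mu|)\le W_j(\mu)\le C|\mu|/h_j,\qquad W_j\le CW_{j+1}. \tag{4.6}$$
The last inequality holds because $Z_j\ge Z_{j+1}$, so that $F_j\le CF_{j+1}$ by (4.5).

Apply Itô's formula to $f(Z_k(t,x))$ and integrate over $x$. The drift of $F_k(X_t)$ is
$$\mathscr LF_k=h_k\int|f''(Z_k)|\,|\nabla Z_k|^2+\int\gamma_0(u)D_k-\int\gamma_2(u)A_k . \tag{4.7}$$
Before $\tau_n^+$ the first term vanishes for all large $k$, by (4.4). A jump $z\delta_y$ increases $F_k$ by at most $z$. So Lemma 3.2 allows us to sum over $k$, and $W_j(X_t)-\int_0^t\mathscr LW_j\,ds$, stopped at $\tau_n^+$, is a martingale.

**Proposition 4.1.** *There are $\Lambda$ and $c_1>0$, depending only on $d,\alpha,q$, with the following property. If $\gamma_2\ge g$ and $\gamma_0\le c_1g_*$ for large $u$, then for all large $j$,*
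$$\mathscr LW_j\le\ell_j^{-2}(C-cW_j).$$

*Proof.* Fix a density $u$ for which $u$, $\gamma_0(u)$ and $\gamma_2(u)$ are integrable. Put $T_k=\int Z_k^{1/2}1_{\{Z_k\ge1\}}dx$ and
$$D=\sum_{k\ge j}w_kD_k,\qquad A=\sum_{k\ge j}w_kA_k,\qquad\mathscr A=\int\gamma_2(u)A,\qquad\mathscr E=\sum_{k\ge j}w_kh_k\ell_k^{-2}T_k .$$

*Step 1: branching dominates migration.* Since $f''=0$ on $[0,1]$, the first term in (4.7) is at most $Ch_k\ell_k^{-2}T_k$.

Put $v=u/h_k$ and $E=\{v>1/2\}$. Where $Z_k\ge1$ we have $Z_k\le2\phi_k*(v1_E)$. By Fubini's theorem and (4.5),
$$T_k\le C\int_Ev\,(1+Z_k)^{-1/2}.$$
Let $0<\lambda<1/2$. At a point of $E$ with $v\ge\lambda(1+Z_k)/2$, the integrand is at most $(2/\lambda)^{\alpha-1}v^\alpha(1+Z_k)^{1/2-\alpha}$. At any other point of $E$ we have $Z_k\ge1$, and the integrand is at most $\lambda Z_k^{1/2}$. For small $\lambda$ the second contribution can be absorbed on the left. Thus
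$$T_k\le C\int_Ev^\alpha(1+Z_k)^{1/2-\alpha}.$$
On $E$ we have $\gamma_2(u)\ge g(u)\ge cg(h_k)v^\alpha$. By (4.1) and (4.5),
$$\int\gamma_2(u)A_k\ge c\Lambda h_k\ell_k^{-2}T_k .$$
The constants so far do not depend on $\Lambda$. We fix $\Lambda$ so large that $\mathscr E\le\mathscr A$ and
$$w_jh_j\,\mathscr LW_j\le-\tfrac12\mathscr A+\int\gamma_0(u)D . \tag{4.8}$$

*Step 2: branching dominates growth.* Put $G(u)=g_*(u\vee h_j)$. We claim that
$$\int G(u)D\le C\mathscr A+Cw_jh_j\ell_j^{-2}. \tag{4.9}$$
For $y\in\mathbb T$ let $n=n(y)$ be the least index $n\ge j$ with $Z_n(y)<1$. For $j\le k<n$, (4.4) gives $Z_k(y)\ge m_{n-1}/m_k$. By (4.2) and (4.5),
$$D(y)\le\sum_{k\ge n}w_k+C\sum_{j\le k<n}w_k\Big(\frac{m_k}{m_{n-1}}\Big)^{1/2}\le Cw_n,\qquad A(y)\ge cw_nm_n^{1-\alpha}.$$

Suppose first that $u(y)\ge h_n$. Since $g_*/g$ is nonincreasing, (4.1) gives $G(u(y))\le Cm_n^{1-\alpha}\gamma_2(u(y))$. Hence $G(u)D\le C\gamma_2(u)A$ at $y$, and these points contribute at most $C\mathscr A$.

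Suppose next that $u(y)<h_n$. Then $G(u)D\le Cw_nh_n\ell_n^{-2}$ at $y$. The set $\{n(y)=j\}$ has volume at most $1$. For $k\ge j$, the set $\{n(y)=k+1\}$ lies in $\{Z_k\ge1\}$ and has volume at most $T_k$. So these points contribute at most $Cw_jh_j\ell_j^{-2}+C\mathscr E$. This proves (4.9).

*Step 3: conclusion.* For large $j$ we have $\gamma_0\le c_1G$ on all of $[0,\infty)$. Choose $c_1=1/(4C)$, with $C$ as in (4.9). Then (4.8) and (4.9) give
$$w_jh_j\,\mathscr LW_j\le-c_1\int G(u)D+Cw_jh_j\ell_j^{-2}.$$
Finally, $G(u)\ge c\ell_j^{-2}u$ by (4.1), and $\int uD\ge cw_jh_jW_j$ by (4.5). ∎

## 5. Proofs of the main results in Section 2

### 5.1. Proof of Theorem 2.2

Fix a large $j$. Proposition 4.1 gives $\mathbb EW_j(X_{t\wedge\tau_n^+})\le W_j(\mu)+Ct\ell_j^{-2}$. By (4.6),
$$\mathbb P_\mu\{\tau_n^+\le t\}\le\frac{W_j(\mu)+Ct\ell_j^{-2}}{f(\delta_jn)}\longrightarrow0\qquad(n\to\infty).$$
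So there is no explosion.

By Proposition 4.1 there is $B=B(d,\alpha,q)$ such that $\mathscr LW_i\le-\ell_i^{-2}$ on $\{W_i\ge B\}$ for every $i\ge j$. Given $\mu$, use (4.6) to find $J>j$ with $W_J(\mu)\le B$. Put $\rho_J=0$ and
$$\rho_i=\inf\{t\ge\rho_{i+1}:W_i(X_t)\le B\},\qquad i=J-1,\dots,j .$$
By (4.6), $W_i(X_{\rho_{i+1}})\le CB$. Optional stopping gives $\mathbb E(\rho_i-\rho_{i+1})\le CB\ell_i^2$. At time $\rho_j$ we have $f(\delta_j|X_{\rho_j}|)\le B$. Therefore
$$\sup_\mu\mathbb E_\mu\tau_b^-\le CB\sum_{i\ge j}\ell_i^2\qquad\text{whenever }f(\delta_jb)>B .$$
If $\int^\infty du/g_*(u)<\infty$, the right side tends to zero as $j\to\infty$. ∎

### 5.2. Proof of Theorem 2.3

We use the notation of Section 4.1, now with a small $\Lambda$. Let $I(\mu)$ be the largest $k\ge k_0$ with $\max Z_k\ge1$, and put $I(\mu)=k_0-1$ if there is none. With $j_0=\lceil1/\nu\rceil$ and $k\ge k_0+j_0$, we have
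$$|\mu|\ge h_k\ \Rightarrow\ I(\mu)\ge k\ \Rightarrow\ |\mu|\ge cm_k, \tag{5.1}$$
$$\max Z_k\ge\tfrac12\ \Rightarrow\ I(\mu)\ge k-j_0,\qquad\quad I(\mu)\le k\ \Rightarrow\ \max Z_k\le C_1, \tag{5.2}$$
where $C_1=C_1(d,\alpha,q)$. The first three implications follow from $\int Z_k=|\mu|/h_k$, (4.2) and (4.4). The last follows from $\phi_k\le C\phi_k*\phi_{k+1}$, a consequence of (4.3).

**Lemma 5.1.** *There is $t_0=t_0(d,\alpha,q)\in(0,1]$, and for each $\varepsilon>0$ there are $\Lambda$ and $c_2$ depending only on $d,\alpha,q,\varepsilon$, such that the following holds. Suppose that $\gamma_2\le g$ for large $u$ and that $k=I(\mu)$ is large. Then there is a stopping time $\sigma\le t_0\ell_k^2$ with $\sigma<\tau_\infty^+$ and $I(X_s)\ge k-j_0$ for $s\le\sigma$, such that:*

*(a) $\mathbb P\{I(X_\sigma)>k\text{ or }\sigma=t_0\ell_k^2\}\ge1-\varepsilon$;*

*(b) if $\gamma_0\ge c_2g_*$ for large $u$, then $\mathbb P\{I(X_\sigma)>k\}\ge1-\varepsilon$.*

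*Proof.* Write $h,\ell,m$ for $h_k,\ell_k,m_k$. Choose $x_0$ with $Z_k(0,x_0)\ge1$, put $Y_t=Z_k(t,x_0)$, and let
$$\sigma=t_0\ell^2\wedge\inf\{t:I(X_t)>k\text{ or }Y_t\le1/2\}.$$
By (5.2), $Z_k\le C_1$ before $\sigma$. So the mass is bounded before $\sigma$, and $\sigma<\tau_\infty^+$. Since $Y$ has no negative jumps, (5.2) also gives $I(X_s)\ge k-j_0$ for $s\le\sigma$.

For $t\le\sigma$,
$$Z_k(t,x)=Z_k(0,x)+\int_0^t\Delta Z_k(s,x)\,ds+\Gamma_t(x)+M_t(x), \tag{5.3}$$
where $\Gamma_t=h^{-1}\int_0^t\phi_k*\gamma_0(u_s)ds$ and $M(x)$ is a martingale. By (4.3) we can fix $t_0$ so that the term with $\Delta Z_k$ has modulus at most $1/4$.

*Step 1: the noise is bounded.* A jump of size greater than $Cm$ anywhere in $\mathbb T$ makes $I>k$. So at most one such jump occurs up to $\sigma$, and
$$\mathbb E\int_0^\sigma\!\!\int_{\mathbb T}\gamma_2(u)\le Cm^\alpha . \tag{5.4}$$
Put $Q(x)=h^{-\alpha}\int_0^\sigma\phi_k^\alpha*\gamma_2(u_s)(x)\,ds$. Then $\mathbb EQ(x)\le C$, and Lemma 3.1 gives
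$$\mathbb E\sup_{t\le\sigma}|M_t(x)|\le C\,\mathbb EQ(x)^{1/\alpha}\le C. \tag{5.5}$$
Letting $t\uparrow\sigma$ in (5.3), we obtain $\mathbb E\Gamma_\sigma(x)\le C$.

*Step 2: the noise is small.* Let $[v]_x$ be $h^{-1}\ell^{-(d+2)/q}$ times the norm of $v$ in $L^q([0,\ell^2]\times B(x,\ell))$. On $\mathbb R^d$, the heat kernel centered at $y$ has norm at most $C\phi(y)$ in $L^q([0,1]\times B(0,1))$. Scaling and summing over periods gives
$$[\,p_{\cdot-s}(\cdot-y)\,]_x\le Ch^{-1}\phi_k(x-y),\qquad s\ge0 .$$
By (3.2), Minkowski's inequality, Lemma 3.1 and Step 1,
$$\mathbb E[u1_{[0,\sigma)}]_x\le C\big(Z_k(0,x)+\mathbb E\Gamma_\sigma(x)+\mathbb EQ(x)^{1/\alpha}\big)\le C .$$
For large $k$ we have $\gamma_2(u)\le g(h)(1+(u/h)^q)$ for all $u\ge0$. So by (4.1),
$$R(x):=m^{-\alpha}\int_0^\sigma\!\!\int_{B(x,\ell)}\gamma_2(u)\le\Lambda\big(C+[u1_{[0,\sigma)}]_x^q\big).$$
Hence $\mathbb ER(x)^{1/q}\le C\Lambda^{1/q}$, while $\mathbb ER(x)\le C$ by (5.4). Since $1/q<1/\alpha<1$, Hölder's inequality gives $\mathbb ER(x)^{1/\alpha}\le C\Lambda^{c}$.

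Let $\{x_i\}$ be a maximal $\ell$-separated subset of $\mathbb T$. By (4.3), $Q(x_0)\le C\sum_ie^{-|x_i-x_0|/(2\ell)}R(x_i)$. Using the subadditivity of $s\mapsto s^{1/\alpha}$ in (5.5), we get
$$\mathbb E\sup_{t\le\sigma}|M_t(x_0)|\le C\Lambda^c .$$
None of these constants depends on $\Lambda$ or $\gamma_0$. Fix $\Lambda$ so small that the event $\mathscr G=\{\sup_{t\le\sigma}|M_t(x_0)|<1/4\}$ has probability at least $1-\varepsilon$.

*Step 3: conclusion.* On $\mathscr G$, (5.3) gives $Y_\sigma>1/2+\Gamma_\sigma(x_0)$. By right continuity, either $I(X_\sigma)>k$ or $\sigma=t_0\ell^2$. This proves (a).

Under the hypothesis of (b), (4.1) and the monotonicity of $g_*(u)/u$ give
$$\gamma_0(u)\ge c\,c_2\Lambda^\kappa\ell^{-2}(u-h/4),\qquad u\ge0 .$$
Since $Y>1/2$ before $\sigma$, it follows that $\Gamma_\sigma(x_0)\ge c\,c_2\Lambda^\kappa\sigma/(4\ell^2)$. Choose $c_2$ so that this is at least $C_1$ when $\sigma=t_0\ell^2$. On $\mathscr G\cap\{\sigma=t_0\ell^2\}$ we then have $Y_\sigma>C_1$, so $I(X_\sigma)>k$ by (5.2). ∎

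*Proof of Theorem 2.3.* Given $b$, choose $k_1$ so large that Lemma 5.1 applies for $k\ge k_1$, and that $I(\mu)\ge k_1-j_0$ implies $|\mu|\ge b$. Apply the lemma repeatedly. This gives times $0=\sigma_0\le\sigma_1\le\cdots$ and indices $I_n=I(X_{\sigma_n})$. We stop the construction if $I_n<k_1$. While it runs, the mass is at least $b$. By (5.1), $I_0\to\infty$ uniformly as $|\mu|\to\infty$. The number $\varepsilon$ below depends only on $d,\alpha,q$.

(i) Put $\Theta(k)=\sum_{k_0\le i\le k}\ell_i^2$, which tends to infinity, and let $S_n=\Theta(I_n)+C_2\sigma_n$. By (4.2), we always have $S_{n+1}-S_n\ge-C\ell_{I_n}^2$. If $C_2$ is large, then $S_{n+1}-S_n\ge c\ell_{I_n}^2$ on the event in Lemma 5.1(a). Since $\ell_k\le1$, a small $\varepsilon$ gives
$$\mathbb E[e^{-S_{n+1}}\mid\mathscr F_{\sigma_n}]\le(1-c\ell_{I_n}^2)e^{-S_n}. \tag{5.6}$$
So the probability that the construction stops by time $t$ is at most $\exp\{\Theta(k_1)+C_2t-\Theta(I_0)\}$. This tends to zero as $|\mu|\to\infty$.

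Suppose that it does not stop by time $t$. If some $\sigma_n>t$, then $\tau_b^->t$. Otherwise there are infinitely many steps by time $t$. By (5.6), $\sum_n\ell_{I_n}^2e^{-S_n}<\infty$ a.s., so $(I_n)$ is unbounded. Then $\sigma_n\uparrow\tau_\infty^+$ by (5.1), and $\tau_b^-=\infty$. Hence $X$ stays infinite.

(ii) Now put $\Theta(k)=\sum_{i\ge k}\ell_i^2$, which tends to zero. For small $\varepsilon$, Lemma 5.1(b) and (4.2) give
$$\mathbb E[2^{-I_{n+1}}\mid\mathscr F_{\sigma_n}]\le\tfrac34\,2^{-I_n},\qquad\mathbb E[\Theta(I_{n+1})\mid\mathscr F_{\sigma_n}]\le\Theta(I_n)-\tfrac12\ell_{I_n}^2 .$$
By the first inequality, the construction stops with probability at most $2^{k_1-I_0}$, and otherwise $I_n\to\infty$ a.s. In the latter case $\sigma_n\uparrow\tau_\infty^+$ and $\tau_b^-=\infty$. By the second inequality, the total duration of the construction has mean at most $2\Theta(I_0)$. Therefore
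$$\mathbb P_\mu\{\tau_\infty^+\le t,\ \tau_b^-=\infty\}\ge1-2^{k_1-I_0}-2\Theta(I_0)/t ,$$
which proves the first assertion.

Let $\mu\ne0$ and $\gamma_2>0$ on $(0,\infty)$. By right continuity, $\int_0^{(t/2)\wedge\tau_\infty^+}\!\int\gamma_2(u)>0$ a.s. Hence, for every $M$, a jump larger than $M$ occurs before $(t/2)\wedge\tau_\infty^+$ with positive probability. Take $M$ large and apply the first assertion after that jump. ∎

### 5.3. Proof of Proposition 2.4

Take $\Lambda=1$. For some $C_0<\infty$ and all large $k$, (4.1) and $q_*<q$ give
$$\gamma_0(u)\le C_0+\ell_k^{-2}\big(u+h_k(u/h_k)^q\big),\qquad u\ge0 . \tag{5.7}$$
Fix a large $k_1$ with $m_{k_1}\ge C_0$. For $y\ge0$ let $k(y)$ be the largest $k\ge k_1$ with $m_k\le y$, or $k_1$ if there is none. Define $\Theta(0)=0$ and $\Theta'(y)=\ell_{k(y)}^2/m_{k(y)}$. Then $\Theta$ is concave, and it is unbounded because $\sum_k\ell_k^2=\infty$.

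Let $k=k(|\mu|)$. Given $\varepsilon,t_1\in(0,1)$, let $\sigma$ be the first time at which one of the following occurs:

1. $|X_t|\ge m_{k+2}$, or $k>k_1$ and $|X_t|\le m_{k-1}$;
2. $\int_0^t\!\int\gamma_0(u)=\varepsilon m_k$;
3. $t=t_1\ell_k^2$.

Then $\sigma<\tau_\infty^+$ and $\mathbb E|X_\sigma|\le|\mu|+\varepsilon m_k$. In case 1, (4.2) shows that $\Theta(|X_\sigma|)$ lies at least $c_0\ell_k^2$ below the supporting line of slope $\ell_k^2/m_k$ at $|\mu|$, where $c_0=c_0(d,\alpha,q)\in(0,1)$. Thus
$$\mathbb E\Theta(|X_\sigma|)-\Theta(|\mu|)\le\ell_k^2\big(\varepsilon-c_0\,\mathbb P\{\text{case 1}\}\big).$$

Take $\varepsilon=c_0/4$, and put $\xi=\|u\|_\sigma/(h_k\ell_k^{(d+2)/q})$. Lemma 3.2 and (3.1) give $\mathbb E\xi\le Ct_1^\theta$. By (5.7), $\int_0^\sigma\!\int\gamma_0(u)\le m_k(Ct_1+\xi^q)$. So for small $t_1$, independent of $k$, case 2 has probability at most $1/2$. It follows that
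$$\mathbb E\big[\Theta(|X_\sigma|)-c_0\sigma/t_1\big]\le\Theta(|\mu|)-c_0\ell_k^2/4 .$$

Iterate this step to obtain times $\sigma_n$ and indices $K_n=k(|X_{\sigma_n}|)$. Stop at the first $n$ with $\sigma_n\ge t$. Then
$$\Theta(|X_{\sigma_n}|)-\frac{c_0\sigma_n}{t_1}+\frac{c_0}4\sum_{i<n}\ell_{K_i}^2$$
is a supermartingale bounded from below. So a.s. the indices $K_n$ are bounded and $\sum_i\ell_{K_i}^2<\infty$. There are therefore only finitely many steps, and $\tau_\infty^+>t$. ∎

### 5.4. Proofs of Theorem 2.1 and Corollary 2.5

*Proof of Theorem 2.1.* For (i), apply Theorems 2.2 and 2.3(i) with $g=\gamma_2$.

For (ii), the function $g(u)=u^\alpha\big(\gamma_0(u)/(c_2u)\big)^{1/\kappa}$ is a gauge. It satisfies $c_2g_*=\gamma_0$ and $g\ge\gamma_2$ for large $u$. Theorem 2.3 shows that $X$ stays infinite, and gives explosion when $\int^\infty du/\gamma_0(u)<\infty$. When this integral diverges, apply Proposition 2.4 with the gauge $c_2^{1/\kappa}g$. ∎

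*Proof of Corollary 2.5.* Theorem 3.3 applies with $q$ close to $1+2/d$. Part (i) and the first statement of (iii) follow from Theorem 2.1 with $q=r_2$, since $\gamma_*(u)=b_2^\kappa u^{r_*}$. For (ii), choose $q>r_2$ with $q_*<r_0$ and apply Theorem 2.3(ii) with $g(u)=u^q$.

The process $\lambda X$ solves the equation with coefficients $\lambda^{1-r_0}b_0$ and $\lambda^{\alpha-r_2}b_2$. So when $r_0=r_*$, whether explosion is possible from some $\mu$ depends only on $b_0/b_2^\kappa$. By Theorem 3.3(ii) this property is monotone in $b_0$, which gives $c_*$. ∎
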